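\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{sip}{Subgroup intersection problem, $\SIP(G)$}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fn}{\mathbb F_n}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\T}{\mathrm t}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\SIP}{\mathsf{SIP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

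\title{Stallings automata for abelian-by-free groups:\\ intersections and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Delgado and Ventura used enriched Stallings automata to solve the subgroup
intersection problem in $\Fn\times A$, with $A$ finitely generated abelian.
We study the same problem in semidirect products $\Fn\ltimes A$. When $A$ has
rank two we obtain a complete answer: the problem is solvable if and only if
the image of $\Fn$ in $\GL_2(\ZZ)$ is virtually cyclic or has no non-trivial
unipotent element.

\medskip\noindent
In every rank, the problem is solvable when the action is virtually solvable,
for any finite number of subgroups and even for polycyclic kernels. It is
unsolvable when the acting matrices with $(\vv U-\vv I)^2=0$ generate a
non-nilpotent group. In that case no algorithm can tell a trivial intersection
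from one which is not finitely generated. The same holds in $\SL_3(\ZZ)$.
\end{abstract}

\section{Introduction}

Since the work of Stallings~\cite{Sta}, intersections in a free group $\Fn$
have been computed by taking products of finite automata. Delgado and
Ventura~\cite{DV} adapted this method to $\Fn\times A$, where $A$ is finitely
generated abelian, by attaching abelian labels to the arcs. There, two finitely
generated subgroups may intersect in a subgroup which is not finitely
generated. They showed that the intersection is described by a Cayley digraph
of a computable abelian group. This gives a geometric solution to the
\emph{subgroup intersection problem} ($\SIP$), which they had first solved
in~\cite{DV13}: one can decide whether the intersection is finitely generated
and, if so, compute generators. They present~\cite{DV} as a step towards
semidirect extensions of free groups, for which enriched automata were
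introduced in~\cite[Chapter~5]{Del}. Those extensions are our subject.

On the positive side, the solution has been extended to several subgroups of
$\Fn\times\ZZ^m$ in~\cite{DRV}, and to Droms groups in~\cite{DVZ}. Pullbacks
and the Howson property for graphs of groups are studied in~\cite{DL1,DL2}. On
the negative side, Breuillard and Kocharyan~\cite{BK} proved that triviality of
vector stabilizers is undecidable for matrix groups of dimension nine.
Carvalho~\cite[Theorem~D]{Car} obtained the same for free subgroups of
$\SL_4(\ZZ)$, and it follows that some group $\Fn\ltimes\ZZ^4$ has unsolvable
$\SIP$. In much larger rank, one can also deduce that finite generation of
intersections is undecidable, by applying the theorem of Yang and
Zhang~\cite{YZ} on free generation to matrices acting on matrices. In dimension
three, Ye and Zhang~\cite{YeZ} gave explicit subgroups showing that
$\SL_3(\ZZ)$ is not Howson.

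We extend the algorithm of~\cite{DV} to all virtually solvable actions, and we
show that unsolvability begins exactly when $A$ has rank two. Moreover, we
determine which groups $\Fn\ltimes A$ have solvable $\SIP$ in two settings: for
all actions when $A$ has rank at most two, and in all ranks when the action is
generated by matrices with $(\vv U-\vv I)^2=0$. The classification of the
remaining actions of rank at least three is left open.

\medskip

Section~\ref{sec:groups} introduces the groups, and the \emph{opposite pairs}
of unipotent matrices which are responsible for unsolvability.

In Section~\ref{sec:int} the Cayley digraph of~\cite{DV} is replaced by an
orbit of an affine action. We solve the intersection problem for virtually
solvable actions, and for actions of rank two without unipotents
(Theorem~\ref{thm:positive}). The first case extends to virtually polycyclic
kernels (Theorem~\ref{thm:polycyclic}).

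Section~\ref{sec:automata} contains the main construction. From an opposite
pair and a Turing machine we build a finite enriched automaton. The subgroup it
recognizes meets $\Fn$ in a free group of infinite rank if the machine halts,
and trivially otherwise (Theorem~\ref{thm:negative}).

In Section~\ref{sec:app} we deduce the classification
(Theorem~\ref{thm:main}) and the consequences for $\SL_3(\ZZ)$.
Section~\ref{sec:ex} gives examples.

\medskip

We keep the conventions of~\cite{DV}. Vectors are rows, vectors and matrices
are written in boldface, and maps act on the right. Automata are pointed and
involutive, and are \emph{deterministic} if no two arcs leaving a vertex have
the same free label.

\section{Abelian-by-free groups}\label{sec:groups}

Let $A$ be a finitely generated abelian group, possibly with torsion, and let
$m=\dim(A\otimes\QQ)$ be its \emph{rank}. Fix an action of $\Fn$ on $A$ and put
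$\GG=\Fn\ltimes A$. Its elements are written $u\T^{\vv a}$, with $u\in\Fn$ and
$\vv a\in A$, and
\[
 (u\T^{\vv a})(v\T^{\vv b})=uv\,\T^{\vv av+\vv b}.
\]
We denote by $\pi\colon\GG\to\Fn$ the projection. The \emph{monodromy group}
$\Gamma\leqslant\GL_m(\ZZ)$ is the image of $\Fn$ in the automorphism group of
$A$ modulo torsion. The group $\GG$ acts affinely on $A$ by
$\vv v\cdot u\T^{\vv a}=\vv vu+\vv a$, and the stabilizer of $\vv v$ is
$\T^{-\vv v}\Fn\T^{\vv v}$.

\begin{sip}
The input consists of finite generating sets for two subgroups of $G$. One must
determine whether their intersection is finitely generated, and output
generators when it is. In the \emph{multiple} $\SIP$, the input consists of any
finite number of subgroups.
\end{sip}

For abelian kernels the next lemma is standard; compare~\cite{Del,DV}. We state
it in the generality needed later. Recall that all subgroups of a virtually
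polycyclic group are finitely generated. By~\cite{BCRS}, for subgroups of such
a group given by generators, one can decide membership and compute Hirsch
lengths and intersections.

\begin{lem}\label{lem:lifts}
Let $P$ be virtually polycyclic and $\HH\leqslant\Fn\ltimes P$. Then $\HH$ is
finitely generated if and only if $\HH\pi$ is. Given finitely many generators
of $\HH$, one can compute generators of $\HH\cap P$, and a preimage in $\HH$ of
any given element of $\HH\pi$.
\end{lem}

\begin{proof}
The first claim holds because $\HH\cap P$ is finitely generated. Using Nielsen
transformations, change the given generators into
$h_1,\dots,h_p,l_1,\dots,l_q$, where the $h_i\pi$ form a free basis of
$\HH\pi$ and $l_j\in P$. This provides the preimages, and shows that
$\HH\cap P$ is the normal closure of the $l_j$ in $\HH$. Starting from
$\langle l_1,\dots,l_q\rangle$, repeatedly adjoin the conjugates by the
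$h_i^{\pm1}$. The chain stabilizes at $\HH\cap P$, and membership tests detect
when this happens.
\end{proof}

\begin{defn}
A matrix $\vv U$ is \emph{quadratic} if $(\vv U-\vv I)^2=0$. Two quadratic
matrices $\vv U,\vv U'$ form an \emph{opposite pair} if
$(\vv U-\vv I)(\vv U'-\vv I)$ is not nilpotent.
\end{defn}

\begin{lem}\label{lem:opposite}
Let $\Gamma\leqslant\GL_m(\ZZ)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma$ contains no opposite pair, then its quadratic elements
generate a nilpotent group.
\item If $m=2$, then $\Gamma$ contains no opposite pair if and only if it is
virtually cyclic or has no non-trivial unipotent element.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathfrak a$ be the complex span of the matrices $\vv N=\vv U-\vv I$,
with $\vv U\in\Gamma$ quadratic. It is invariant under conjugation by $\Gamma$.
For $\vv M\in\mathfrak a$ we have
$\vv U^{-1}\vv M\vv U-\vv U\vv M\vv U^{-1}=2(\vv M\vv N-\vv N\vv M)$, so
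$\mathfrak a$ is a Lie algebra. By hypothesis the trace form vanishes on it.
Cartan's criterion and Lie's theorem make $\mathfrak a$ triangular in some
basis. In that basis all the quadratic elements of $\Gamma$ are unitriangular.

(ii) A non-trivial unipotent matrix in $\GL_2(\ZZ)$ is quadratic and fixes a
unique line, which is rational. Two of them form an opposite pair exactly when
their lines differ, and then suitable powers generate a free group of rank two.
If $\Gamma$ has non-trivial unipotents and they all fix the same line, then
$\Gamma$ preserves this line. The stabilizer of a rational line in
$\GL_2(\ZZ)$ is virtually cyclic.
\end{proof}

\begin{lem}\label{lem:model}
If the monodromy group contains an opposite pair, then there are
$a,b\in\Fn$ freely generating $\langle a,b\rangle$, and a subgroup
$\ZZ^h\oplus\ZZ^h\leqslant A$ with $h\geq1$, on which
\begin{equation}\label{eq:model}
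 (\vv x,\vv y)a=(\vv x+\vv y,\,\vv y),\qquad
 (\vv x,\vv y)b=(\vv x,\,\vv y+\vv x\vv T)
\end{equation}
for some non-singular integer matrix $\vv T$.
\end{lem}

\begin{proof}
Multiplying $A$ by the exponent of its torsion gives an invariant copy of
$\ZZ^m$ on which $\Fn$ acts through $\Gamma$. Let $a,b$ act as an opposite pair
$\vv I+\vv N$, $\vv I+\vv N'$. They do not commute, so they form a free basis
of $\langle a,b\rangle$. The group $\Lambda=\ZZ^m(\vv N\vv N')^m$ is non-zero,
is killed by $\vv N'$, and is mapped injectively into itself by
$\vv T=\vv N\vv N'$. The map $(\vv x,\vv y)\mapsto\vv x\vv N+\vv y$ is
injective on $\Lambda\oplus\Lambda$, as one sees by applying $\vv N'$. In these
coordinates the action is~\eqref{eq:model}.
\end{proof}

\section{Intersection of subgroups}\label{sec:int}

Let $\HH_1,\dots,\HH_k\leqslant\GG$ be finitely generated, and put
\[
 L_i=\HH_i\cap A,\qquad K=\HH_1\pi\cap\dots\cap\HH_k\pi,\qquad
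 S=(\HH_1\cap\dots\cap\HH_k)\pi\leqslant K.
\]
A free basis $\BB=\{w_1,\dots,w_r\}$ of $K$ is computable from the product of
Stallings automata~\cite{Sta}. By Lemma~\ref{lem:lifts}, $\bigcap_i\HH_i$ is
finitely generated if and only if $S$ is. Moreover, generators of $S$ yield
generators of $\bigcap_i\HH_i$: find by enumeration a preimage of each one
lying in every $\HH_i$, and add generators of $\bigcap_iL_i$. So it is enough
to study~$S$.

Let $\Delta$ be the diagonal of $A^k$. Each $L_i$ is $K$-invariant, so $K$ acts
linearly on
\[
 B=A^k\big/\big((L_1\times\dots\times L_k)+\Delta\big).
\]
For $w\in K$ choose elements $w\T^{\vv a_i}\in\HH_i$, and define
$\vv v\cdot w=\vv vw+(\vv a_1,\dots,\vv a_k)$ for $\vv v\in B$. Since $\vv a_i$
is unique modulo $L_i$, this is a well-defined and computable affine action of
$K$ on~$B$.

\begin{prop}\label{prop:orbit}
The subgroup $S$ is the stabilizer of $\vv0\in B$. Hence the Schreier automaton
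of $S$ with respect to $\BB$ is the orbit $\vv0\cdot K$, with arcs
$\vv v\xrightarrow{w_j}\vv v\cdot w_j$, and its core is the Stallings automaton
of $S$.
\end{prop}

\begin{proof}
We have $\vv0\cdot w=\vv0$ if and only if some $\vv a\in A$ satisfies
$\vv a-\vv a_i\in L_i$ for all $i$, that is, $w\T^{\vv a}\in\bigcap_i\HH_i$.
\end{proof}

This is the computation of~\cite[Section~4]{DV} with the action taken into
account. In a direct product $K$ acts by translations, and the orbit is their
Cayley digraph. We now give two conditions under which a general orbit can be
controlled. Identify $B$ modulo torsion with $\ZZ^\ell$, with its Euclidean
norm.

\begin{lem}\label{lem:kernel}
Suppose that $r\leq1$, or that the affine action of $K$ on $B$ is not faithful.
Then one can decide whether $S$ is finitely generated, and compute a basis if
so.
\end{lem}

\begin{proof}
If the orbit of $\vv0$ is finite, let $O$ be its image in $\ZZ^\ell$. Then $K$
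acts linearly, through a finite group, on the lattice spanned by
$O\times\{1\}\subseteq\ZZ^{\ell+1}$. A finite group of integer matrices injects
modulo $3$, so $|O|\leq3^{(\ell+1)^2}$. Multiplying by the order of the torsion
of $B$ gives a computable bound for a finite orbit. Thus we can decide whether
the orbit is finite, and read off a basis of $S$ when it is.

Suppose that it is infinite. If $r=1$ then $S$ is trivial. If $r\geq2$ then $S$
has infinite index in $K$ and contains a non-trivial normal subgroup, so it is
not finitely generated~\cite[Proposition~I.3.11]{LS}.
\end{proof}

The second condition, and the way we use it, are borrowed from the usual
treatment of pseudo-orbits in hyperbolic dynamics. For $j\geq1$, we say that
the action is \emph{$j$-expanding} if its linear part satisfies
\[
 |\vv vg|^2+|\vv vg'|^2\geq8|\vv v|^2
\]
for all $\vv v\in\RR^\ell$ and all reduced words $g,g'$ of length $j$ on $\BB$
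with different first letters. This is decidable for each $j$, since it says
that finitely many integral quadratic forms are positive semidefinite.

\begin{lem}\label{lem:expanding}
If the action is $j$-expanding, then $S$ is finitely generated, and a basis is
computable from $j$.
\end{lem}

\begin{proof}
Let $C$ bound the norm of $\vv0\cdot g$ for all words $g$ of length at most
$j$. Consider a reduced closed walk at $\vv0$ in the orbit, and let
$\vv v_0,\dots,\vv v_l\in\ZZ^\ell$ be the images of its vertices. Choose $i$
with $|\vv v_i|$ maximal. If $i<j$ or $i>l-j$, then $|\vv v_i|\leq C$.
Otherwise, apply the hypothesis to the $j$ letters following position $i$ and
to the inverse of the $j$ letters preceding it. For one choice of sign we get
\[
 2|\vv v_i|-C\leq|\vv v_{i\pm j}|\leq|\vv v_i|,
\]
so again $|\vv v_i|\leq C$. Hence $S$ is recognized by the finite automaton
induced on the elements of $B$ whose image has norm at most $C$.
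\end{proof}

\begin{thm}\label{thm:positive}
The multiple $\SIP$ is solvable in $\GG=\Fn\ltimes A$ in each of the following
cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ is virtually solvable;
\item $m=2$ and $\Gamma$ has no non-trivial unipotent element.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:kernel} we may assume $r\geq2$. Search in parallel for a
non-trivial element of $K$ acting trivially on $B$, and for a $j$ such that the
action is $j$-expanding. By the two lemmas, it suffices to show that one of the
searches succeeds.

Suppose first that $K\to\Gamma$ is not injective, as always happens in case
(i). Its kernel is a non-abelian free group. Only finitely many automorphisms
of $A$ are trivial modulo torsion, so a finite index subgroup of this kernel
acts trivially on $A$, and hence by translations on $B$. Its commutator
subgroup is non-trivial and acts trivially on $B$. So the first search
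succeeds.

Suppose now that (ii) holds and that $K$ embeds in $\Gamma$. Since $K$ is not
solvable, $\RR^2$ is an irreducible $K$-module. Thus $\RR^\ell$, being a
quotient of $(\RR^2)^k$, is a direct sum of copies of $\RR^2$. Assume that the
action is not $j$-expanding for any $j$, and choose unit vectors and words
$g_j,g_j'$ witnessing this. Passing to a subsequence and projecting to one
summand, we obtain vectors $\vv v_j\to\vv v\neq\vv0$ in $\RR^2$ such that
$\vv v_jg_j$ and $\vv v_jg_j'$ are bounded. We may also assume that $g_j$ and
$g_j'$ converge in the boundary $\partial K$. Their limits are distinct,
because their first letters are.

View the hyperbolic plane as the space of positive definite symmetric
$2\times2$ matrices up to scale. Its boundary consists of the semidefinite
matrices of rank one, and $g\mapsto gg^{\mathsf T}$ is an orbit map for $K$.
The group $K$ is finitely generated and discrete. It has no parabolic elements,
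since the square of one would be unipotent. Hence it is convex
cocompact~\cite[Chapter~10]{Bea}. The orbit map is therefore a quasi-isometric
embedding, and extends continuously to an injective map on
$\partial K$~\cite[III.H.3]{BH}. Let $\vv Q,\vv Q'$ be the limits of
$g_jg_j^{\mathsf T}$ and $g_j'g_j'^{\mathsf T}$, scaled to have norm one. They
have rank one and are not proportional. On the other hand,
$\vv v_jg_jg_j^{\mathsf T}\vv v_j^{\mathsf T}=|\vv v_jg_j|^2$ is bounded while
$\|g_j\|\to\infty$. So $\vv v\vv Q\vv v^{\mathsf T}=0$, and likewise
$\vv v\vv Q'\vv v^{\mathsf T}=0$. This makes $\vv Q$ and $\vv Q'$ proportional,
a contradiction.
\end{proof}

In case (i) the kernel need not be abelian. The Cayley digraph of~\cite{DV}
then becomes a Schreier graph of a virtually polycyclic group.

\begin{thm}\label{thm:polycyclic}
Let $P$ be virtually polycyclic. The multiple $\SIP$ is solvable in
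$\Fn\times P$ and, more generally, in $\Fn\ltimes P$ whenever the image of
$\Fn$ in $\Aut(P)$ is virtually solvable.
\end{thm}

\begin{proof}
Consider first $\Fn\times P$. Define $L_i$, $K$, $S$ and $\BB$ as above, with
$P$ in place of $A$. The reduction to $S$ is unchanged. Compute tuples
$p_j=(p_{1j},\dots,p_{kj})\in P^k$ with $(w_j,p_{ij})\in\HH_i$. They normalize
$L=L_1\times\dots\times L_k$. Let $E=\langle L,p_1,\dots,p_r\rangle$, and let
$\psi\colon K\to E/L$ be the epimorphism $w_j\mapsto p_jL$. The coset $w\psi$
consists of the tuples $(c_1,\dots,c_k)$ with $(w,c_i)\in\HH_i$ for every $i$.
Therefore
\[
 S=(E_0/L)\psi^{-1},\qquad\text{where } E_0=(E\cap\Delta)L
\]
and $\Delta$ is the diagonal of $P^k$. We can compute $E_0$, and decide whether
$|K:S|=|E:E_0|$ is finite by comparing Hirsch lengths. If it is, membership
tests produce the Schreier automaton of $S$. If it is not, then either $r=1$
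and $S$ is trivial, or $r\geq2$ and $S$ contains $\ker\psi\neq1$. In the latter
case $S$ is not finitely generated.

In general, let $\phi\colon\Fn\to\Aut(P)$ be the action. Solvable groups of
automorphisms of a virtually polycyclic group are polycyclic;
see~\cite{Seg}. So $\Fn\phi\ltimes P$ is virtually polycyclic. The embedding
$wp\mapsto(w,(w\phi)p)$ of $\Fn\ltimes P$ into $\Fn\times(\Fn\phi\ltimes P)$
reduces the problem to the first case.
\end{proof}

\section{Enriched automata and counter machines}\label{sec:automata}

The purpose of this section is to prove the following.

\begin{thm}\label{thm:negative}
Suppose that the monodromy group of $\GG=\Fn\ltimes A$ contains an opposite
pair. From a Turing machine one can compute a finite free basis of a free
subgroup $\HH\leqslant\GG$ such that $\HH\cap\Fn$ is not finitely generated if
the machine halts, and is trivial otherwise.
\end{thm}

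The idea is easiest to see in rank two. An affine map with unipotent linear
part can move points along parabolas. Passing from one branch of a parabola to
the other realizes a linear reflection with rational entries, which we call a
\emph{flip}. Products of flips can multiply by rational numbers, and so can run
a counter machine. We arrange that a halting computation produces infinitely
many cycles of flips, and that moves other than flips never lie on a cycle.

\subsection{Machines}

We use Conway's encoding of counter machines by rational
multipliers~\cite{Con}. A related encoding is used by Kazachkov~\cite{Kaz} for
right-angled Artin groups. A subset of $\ZZ$ is \emph{periodic} if it is a
union of residue classes modulo some positive integer.

\begin{lem}\label{lem:machine}
From a Turing machine one can compute finitely many rational numbers $q_i>2$,
sets $D_i,I,J$, and an integer $z_0\in I$, such that:
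\begin{enumerate}[label=\textup{(\roman*)}]
\item the sets $D_i$, $q_iD_i$, $I$, $J$ are periodic, are contained in
$\ZZ\smallsetminus3\ZZ$, and are invariant under $z\mapsto-z$;
\item the sets $D_i$ and $J$ are pairwise disjoint, and so are the sets
$q_iD_i$ and $I$;
\item if $f$ is the partial map given by $z\mapsto q_iz$ on $D_i$, then the
forward $f$-orbit of $z_0$ meets $J$ when the machine halts, whereas no forward
$f$-orbit starting in $I$ meets $J$ when it does not.
\end{enumerate}
\end{lem}

\begin{proof}
A configuration of a counter machine consists of a state and finitely many
non-negative counters. An instruction passes from one given state to another
while testing a counter for being zero, testing it for being positive, or
adding $-1$, $0$ or $1$ to it. By Minsky~\cite{Min} and Morita~\cite{Mor}, from
a Turing machine one can construct a counter machine and a configuration $c_0$
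with the following properties. Distinct instructions have disjoint domains and
disjoint ranges, and the run from $c_0$ reaches the final state if and only if
the Turing machine halts. Delete any instructions leaving the final state.

Assign distinct primes, other than $3$, to the states and the counters, and
take one more large prime $p$. An integer prime to $3$ is a \emph{code} if
exactly one state prime divides it, with exponent one. It encodes that state,
together with the counter values given by the exponents of the counter primes.
Let $D_i$ be the set of codes of configurations in the domain of the $i$-th
instruction. Let $q_i$ be $p$ times the rational number that performs this
instruction on the exponents. For $p$ large, $q_i>2$. The set $q_iD_i$ consists
of codes, divisible by $p$, of configurations in the range of the instruction.
Finally, let $J$ be the set of codes with final state, let $I$ be the set of
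codes of $c_0$ prime to $p$, and choose $z_0\in I$. The three properties
follow.
\end{proof}

\subsection{Flips and gates}

For a positive rational number $\lambda$, the \emph{flips} $X_\lambda$ and
$Y_\lambda$ are the involutions of $\QQ^2$ given by
\[
 (x,y)X_\lambda=(x-\lambda y,\,-y),\qquad
 (x,y)Y_\lambda=(-x,\,y-\lambda x).
\]
The coordinate which is merely negated is called \emph{passive}, and the other
one \emph{active}. Up to an overall sign, applying flips of alternating types
with parameters $\lambda_1,\lambda_2,\dots$ amounts to solving the recurrence
\begin{equation}\label{eq:rec}
 \eta_{i+1}=\lambda_i\eta_i-\eta_{i-1}.
\end{equation}
Indeed, $-X_{\lambda_1}$ sends $(\eta_0,\eta_1)$ to $(\eta_2,\eta_1)$, which
$-Y_{\lambda_2}$ sends to $(\eta_2,\eta_3)$, and so on.

Put $\vv u=(1,1)$ and $\vv w=(2,1)$. Given a rational number $q>2$, define
$\rho>2$ by $2/\rho=1-1/q-2/q^2$, and take
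\begin{equation}\label{eq:lambdas}
 (\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(1+\rho,\ 2/\rho,\ \rho+q,\ 1+1/q).
\end{equation}
Then \eqref{eq:rec} has the two positive solutions
\begin{equation}\label{eq:solutions}
 (1,\ 1,\ \rho,\ 1,\ q,\ q)\qquad\text{and}\qquad
 (2,\ 1,\ \rho-1,\ 1-2/\rho,\ 2/q,\ 1/q).
\end{equation}
This gives the first of the following identities, and the other two are direct
computations:
\begin{equation}\label{eq:identities}
\begin{aligned}
 (z\vv u+z'\vv w)\,X_{\lambda_1}Y_{\lambda_2}X_{\lambda_3}Y_{\lambda_4}
   &=qz\,\vv u+q^{-1}z'\vv w,\\
 (z\vv u+z'\vv w)\,X_2Y_2X_2&=-z\vv u+z'\vv w,\\
 (z\vv u+z'\vv w)\,Y_1X_4Y_1&=z\vv u-z'\vv w.
\end{aligned}
\end{equation}

We organize the flips in a finite network, whose nodes we call \emph{sites}. A
\emph{port} is a subset of $\QQ^2$ placed at a site. A \emph{gate} consists of
a flip $\sigma$ together with either two ports $\Pi$ and $\Pi\sigma$ at
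different sites, or a single port $\Pi=\Pi\sigma$. It has type $X$ or $Y$
according to its flip. For $D\subseteq\ZZ$ write
\[
 [D]=\{z\vv u+z'\vv w : z\in D,\ z'\in3^\kappa\ZZ\},
\]
where $\kappa$ will be fixed shortly. The sites are a \emph{hub}, two sites
$\iota$ and $\tau$, and three further sites for each index $i$ in
Lemma~\ref{lem:machine}. The gates are as follows.
\begin{enumerate}[label=(G\arabic*)]
\item For each $i$, there is a \emph{chain} of four gates leading from the hub
back to the hub through the three sites of $i$. Its flips are
$X_{\lambda_1},Y_{\lambda_2},X_{\lambda_3},Y_{\lambda_4}$, given
by~\eqref{eq:lambdas} with $q=q_i$. The entry port of the first gate is
$[D_i]$, and the entry port of each later gate equals the exit port of the
previous one.
\item There is a gate $X_2$ from $[J]$ at the hub to $[J]X_2$ at $\tau$, and a
gate $Y_2$ with the single port $[J]X_2$ at $\tau$.
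\item There is a gate $Y_1$ from $[I]$ at the hub to $[I]Y_1$ at $\iota$, and a
gate $X_4$ with the single port $[I]Y_1$ at $\iota$.
\end{enumerate}
The single ports are invariant under their flips by~\eqref{eq:identities} and
$J=-J$.

We make two adjustments. First, the entry port of a two-port gate is the image
of some $[D]$ under a product of flips. On it, the passive coordinate has the
form $\alpha z+\beta z'$, and $\alpha\neq0$ by~\eqref{eq:solutions}. Choose
$\kappa$ so that $3^\kappa\beta/\alpha$ has positive $3$-adic valuation for all
these gates. Then the passive coordinate divided by $\alpha$ is congruent to
$z\equiv\pm1$ modulo $3$, and the flip changes its sign. Split each two-port
gate into two parallel gates according to the class of $z$ modulo~$3$. Now the
two ports of any gate are disjoint subsets of $\QQ^2$.

Second, let $d\geq1$ be a common denominator of all the parameters $\lambda$.
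Multiply $\vv u$, $\vv w$ and all the ports by one positive integer, so that
every port lies in $d\ZZ^2$. Since the sets $D_i,I,J$ are periodic, we can
compute an $M$ such that every port is a union of cosets of $M\ZZ^2$.

The resulting network has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item The two ports of a two-port gate are disjoint. At each site, the ports of
the gates of a given type are pairwise disjoint.
\item There are vectors $\vv u_j$ with positive coordinates, one for each site
$j\neq\iota$, with the following property. If a gate with flip $\sigma$ joins
sites $j,j'\neq\iota$ (where $j=j'$ for a single port), then $-\vv u_j\sigma$
is a positive multiple of $\vv u_{j'}$. The same holds for certain vectors
$\vv w_j$, with $\tau$ in place of $\iota$.
\end{enumerate}
At the hub, (P1) follows from Lemma~\ref{lem:machine}(ii): the coefficient $z$
lies in $D_i$ or $J$ on ports of type $X$, and in $q_iD_i$ or $I$ on ports of
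type $Y$. At the other sites it holds by construction. For (P2), use
\eqref{eq:solutions} along the chains, and put $\vv u_\tau=(1,1)$ and
$\vv w_\iota=(2,1)$. Fix a rational number $R\geq1$ bounding the ratios of the
two coordinates, in either order, of all the $\vv u_j$ and $\vv w_j$.

\subsection{The automaton}

Take $a$, $b$, $\vv T$ and $W=\ZZ^h\oplus\ZZ^h\leqslant A$ from
Lemma~\ref{lem:model}. From now on $|\cdot|$ is the maximum norm on $\QQ^h$,
and $\vv e$ is the first basis vector. Flips act on pairs $(\vv x,\vv y)$ by
the same formulas as before. The \emph{shadow} of $(\vv x,\vv y)$ is the pair
$(x_1,y_1)$ of first coordinates; taking shadows commutes with flips. We say
that a vector of $W$ lies in a port if its shadow does, and we identify $\ZZ^2$
with $\ZZ\vv e\oplus\ZZ\vv e\leqslant W$.

Choose a rational number $0<c\leq1$ with $|\vv x\vv T|\geq c|\vv x|$ for all
$\vv x$. Then choose an integer $\nu$ such that
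\begin{equation}\label{eq:nu}
 \frac{\nu c}{8d}-\frac\lambda2>2R
\end{equation}
for every parameter $\lambda$ in the network. To each gate $g$ we associate an
element $\gamma_g\in\GG$:
\[
 \gamma_g=a^\nu\,\T^{(\nu d\vv e+\lambda d\vv e,\ 2d\vv e)}
 \ \text{ for the flip }X_\lambda,\qquad
 \gamma_g=b^\nu\,\T^{(2d\vv e,\ \nu d\vv e\vv T+\lambda d\vv e)}
 \ \text{ for the flip }Y_\lambda.
\]

\begin{lem}\label{lem:step}
Let $g$ be a gate with flip $\sigma$, let $\vv v\in W$, and let
$\vv v'=\vv v\cdot\gamma_g^k$ with $k\neq0$. Denote by $\vv p,\vv p'$ the
active coordinates of $\vv v,\vv v'$, and by $\vv s,\vv s'$ the passive ones.
Then $\vv s'=\vv s+2kd\vv e$. If $\vv s'=-\vv s$, then $\vv v'=\vv v\sigma$.
Otherwise,
\begin{equation}\label{eq:wild}
 |\vv p|+|\vv p'|>2R\,(|\vv s|+|\vv s'|).
\end{equation}
\end{lem}

\begin{proof}
Put $\vv S=\vv I$ for type $X$ and $\vv S=\vv T$ for type $Y$. One application
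of $\gamma_g$ adds $2d\vv e$ to $\vv s$, and adds
$\nu(\vv s+d\vv e)\vv S+\lambda d\vv e$ to $\vv p$. By induction on $|k|$,
\begin{equation}\label{eq:power}
 \vv s'=\vv s+2kd\vv e,\qquad
 \vv p'-\vv p=\frac{\nu k}2(\vv s+\vv s')\vv S+\frac\lambda2(\vv s'-\vv s).
\end{equation}
If $\vv s'=-\vv s$, this gives $\vv p'=\vv p-\lambda\vv s$. Otherwise $|k|$ and
$|\vv s+\vv s'|$ are both at least $1$, so
\[
 |k|\,|\vv s+\vv s'|\geq\frac{\max\{|\vv s'-\vv s|,|\vv s'+\vv s|\}}{2d}
 \geq\frac{|\vv s|+|\vv s'|}{4d}>0.
\]
Now \eqref{eq:wild} follows from \eqref{eq:power} and \eqref{eq:nu}.
\end{proof}

We define an infinite automaton $\widetilde\Theta$. For each gate $g$, take a
copy $\{g\}\times W$ of $W$, with an arc labelled $\gamma_g$ from $(g,\vv v)$
to $(g,\vv v\cdot\gamma_g)$. This copy is a disjoint union of bi-infinite
lines. Identify $(g,\vv v)$ with $(g',\vv v)$ whenever $\vv v$ lies in a port
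of $g$ and in a port of $g'$ placed at the same site. By (P1), every
non-trivial identification class consists of exactly two vertices, one of each
type, and has a well-defined site. We call such a class a \emph{junction}.

The same construction with $W/MW$ in place of $W$ gives a finite, computable
enriched automaton $\Theta$. Membership in a port depends only on the class
modulo $M$, so the natural map $\widetilde\Theta\to\Theta$ is a covering. Both
automata are deterministic over the free labels $a^\nu,b^\nu$.

Let $\vv v_0=z_0\vv u$, and let $g_0$ be the gate of type $X$ having a port at
the hub which contains $\vv v_0$. If there is no such gate, then the machine
does not halt and we output $\HH=1$. Otherwise, base $\widetilde\Theta$ at
$(g_0,\vv v_0)$, and $\Theta$ at its image. Let $\HH_0\leqslant\GG$ be the
subgroup recognized by $\Theta$, that is, the set of labels of closed walks at
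the basepoint.

By determinism, the composition $\pi_1(\Theta)\to\HH_0\to\Fn$ is injective. So
$\HH_0\cong\pi_1(\Theta)$ is free, and a spanning tree of the component of the
basepoint provides a basis. A closed walk with label $\gamma$ lifts to a walk
from $(g_0,\vv v_0)$ to $(g_0,\vv v_0\cdot\gamma)$. Hence the stabilizer of
$\vv v_0$ in $\HH_0$ is isomorphic to the fundamental group of
$\widetilde\Theta$ at its basepoint. Setting
$\HH=\T^{\vv v_0}\HH_0\T^{-\vv v_0}$, we get
\begin{equation}\label{eq:pi1}
 \HH\cap\Fn\cong\pi_1\big(\widetilde\Theta,(g_0,\vv v_0)\big).
\end{equation}

\subsection{Cycles}

A \emph{step} in $\widetilde\Theta$ is a non-trivial reduced walk between two
junctions along one of the lines. It is a \emph{flip step} if it negates the
passive coordinate, and is \emph{wild} otherwise. By Lemma~\ref{lem:step}, a
flip step applies the flip of its gate. It therefore passes from one port of
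the gate to the other, or stays in the single port. Every non-trivial
cyclically reduced closed walk is a cyclic sequence of steps of alternating
types.

A \emph{route} is a sequence of consecutive flip steps of alternating types. We
allow the empty route at a junction. A route is \emph{closed} if it is
non-empty, returns to its starting vertex, and alternates cyclically.

\begin{lem}\label{lem:routes}
If the machine does not halt, then no route visits both $\iota$ and $\tau$, and
no route is closed.
\end{lem}

\begin{proof}
Follow the sites of a route, and the coefficient $z$ of its shadow at each
visit to the hub. Away from the hub, the alternation of types determines the
next site. Crossing a chain forwards applies $f$ to $z$.

A route reaches the hub by a step of type $Y$ exactly when it comes from
$\iota$ or from a chain crossed forwards. It must continue with type $X$, hence
forwards along a chain or to $\tau$. Similarly, after coming from $\tau$ or
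from a chain crossed backwards, it must continue backwards along a chain or to
$\iota$.

So a route visiting both $\iota$ and $\tau$ contains, up to reversal, a part
which leaves $\iota$, crosses some chains forwards, and enters $\tau$. This
gives a forward $f$-orbit from $I$ to $J$, contrary to Lemma~\ref{lem:machine}.
By the previous paragraph, a closed route visiting one of $\iota,\tau$ visits
both. Thus a closed route consists of chains all crossed in the same direction.
This is impossible, because $z\neq0$ and every $q_i>1$.
\end{proof}

To deal with wild steps we use a quantitative form of the classical Sturm
principle: if~\eqref{eq:rec} has a positive solution, then no non-zero solution
vanishes twice. It is essential that the bound does not depend on the length.

\begin{lem}\label{lem:sturm}
Let $l\geq0$, and let $(\eta_i)_{i=0}^{l+1}$ and $(\mu_i)_{i=0}^{l+1}$ be real
solutions of~\eqref{eq:rec}. Suppose that all $\mu_i>0$ and that
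$R^{-1}\leq\mu_{i+1}/\mu_i\leq R$ for $0\leq i\leq l$. Then $|\eta_1|$ and
$|\eta_l|$ are at most $R\,(|\eta_0|+|\eta_{l+1}|)$.
\end{lem}

\begin{proof}
The quantity $\mu_i\eta_{i+1}-\mu_{i+1}\eta_i$ is independent of $i$. So the
increments of $\eta_i/\mu_i$ are proportional to
$\delta_i=1/(\mu_i\mu_{i+1})$, and
\[
 \frac{\eta_1}{\mu_1}=(1-\theta)\frac{\eta_0}{\mu_0}
 +\theta\,\frac{\eta_{l+1}}{\mu_{l+1}},\qquad
 \theta=\frac{\delta_0}{\delta_0+\dots+\delta_l}\in(0,1].
\]
The last denominator is at least $\sqrt{\delta_0\delta_l}$. Therefore
\[
 \theta\,\frac{\mu_1}{\mu_{l+1}}\leq
 \sqrt{\frac{\delta_0}{\delta_l}}\,\frac{\mu_1}{\mu_{l+1}}
 =\sqrt{\frac{\mu_1\,\mu_l}{\mu_0\,\mu_{l+1}}}\leq R.
\]
Since also $(1-\theta)\mu_1/\mu_0\leq R$, the bound for $\eta_1$ follows.
Reversing the sequences gives the bound for $\eta_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
\emph{Suppose that the machine does not halt.} By~\eqref{eq:pi1}, it suffices
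to show that $\widetilde\Theta$ is a forest. Otherwise, take a non-trivial
cyclically reduced closed walk. By Lemma~\ref{lem:routes} it has at least one
wild step. Number its wild steps cyclically. Let $\vv p_j,\vv s_j$ be the
active and passive coordinates at the start of the $j$-th one, and
$\vv p_j',\vv s_j'$ those at its end.

Between the wild steps $j$ and $j+1$ lies a route with $l\geq0$ steps. Since
types alternate, it defines a $\QQ^h$-valued solution of~\eqref{eq:rec} with
\[
 \eta_0=\vv s_j',\qquad \eta_1=\vv p_j',\qquad
 \eta_l=\pm\vv p_{j+1},\qquad \eta_{l+1}=\pm\vv s_{j+1}.
\]
This route avoids $\iota$ or avoids $\tau$. In either case (P2) gives a
positive real solution of the same recurrence, with consecutive ratios between
$R^{-1}$ and $R$. Applying Lemma~\ref{lem:sturm} to each of the $h$ coordinates
gives
\[
 |\vv p_j'|+|\vv p_{j+1}|\leq2R\,(|\vv s_j'|+|\vv s_{j+1}|).
\]
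Summing over $j$, we obtain
$\sum_j(|\vv p_j|+|\vv p_j'|)\leq2R\sum_j(|\vv s_j|+|\vv s_j'|)$. This
contradicts~\eqref{eq:wild}.

\medskip

\emph{Suppose that the machine halts.} Consider the following itinerary from
the hub. Cross the chains prescribed by the $f$-orbit of $z_0$ until it reaches
$J$, apply $X_2Y_2X_2$ through $\tau$, cross the same chains backwards, and
apply $Y_1X_4Y_1$ through $\iota$. By~\eqref{eq:identities}, the product of
these flips is $-\vv I$. Doing the itinerary twice gives a cyclically
alternating sequence of flips $\sigma_1,\dots,\sigma_l$ with product $\vv I$.
Apply them successively to $\vv v_0=z_0\vv u$. Since the sets $D_i,I,J$ are
symmetric, each vector obtained lies, at the prescribed site, in a port of the
gate just used and in a port of a gate carrying the next flip.

Let $M'$ be $M$ times a common denominator of the matrices
$\sigma_1\cdots\sigma_i$. If $\vv v\in\ZZ^2$ is congruent to $\vv v_0$ modulo
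$M'$, then each $\vv v\sigma_1\cdots\sigma_i$ lies in the same ports as
$\vv v_0\sigma_1\cdots\sigma_i$. Ports are contained in $d\ZZ^2$. So,
by~\eqref{eq:power}, each of these flips is realized by $\gamma_g^k$ with
$k=-s/d$, where $s$ is the current passive coordinate. If $\vv v$ avoids
finitely many lines through the origin, then none of these coordinates
vanishes. In that case $(g_0,\vv v)$ lies on a closed route.

The orbit of $\vv v_0$ under $\gamma_{g_0}$ is infinite. Since $g_0$ has type
$X$, this orbit stays in $\ZZ^2$, and lies on a parabola
\[
 x-\frac{\nu y^2}{4d}-\frac{\lambda y}2=\text{constant}.
\]
It therefore meets each line at most twice. As $\gamma_{g_0}$ permutes
$(\ZZ/M'\ZZ)^2$, infinitely many points of the orbit are congruent to $\vv v_0$
modulo $M'$. So the component of the basepoint of $\widetilde\Theta$ has
infinitely many vertices lying on non-trivial cyclically reduced closed walks.
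In a connected graph with finitely generated fundamental group, all such walks
lie in one finite subgraph. By~\eqref{eq:pi1}, $\HH\cap\Fn$ is not finitely
generated.
\end{proof}

\section{Applications to the intersection problem}\label{sec:app}

Combining the two previous sections gives our main result.

\begin{thm}\label{thm:main}
Let $\GG=\Fn\ltimes A$, with $A$ finitely generated abelian of rank $m$ and
monodromy group $\Gamma$. Suppose that $m\leq2$, or that the quadratic elements
of $\Gamma$ generate a subgroup of finite index. Then the following conditions
are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the multiple $\SIP$ is solvable in $\GG$;
\item $\SIP(\GG)$ is solvable;
\item it is decidable whether two finitely generated subgroups of $\GG$ have
finitely generated intersection;
\item it is decidable whether two finitely generated subgroups of $\GG$ have
trivial intersection;
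\item $\Gamma$ contains no opposite pair.
\end{enumerate}
For $m\leq1$ these conditions always hold. For $m=2$ they hold if and only if
$\Gamma$ is virtually cyclic or has no non-trivial unipotent element. When the
quadratic elements generate a subgroup of finite index, they hold if and only
if $\Gamma$ is virtually nilpotent.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Since $\GG$ has solvable word problem, (b) implies (c)
and (d). Each of (c) and (d) implies (e), by Theorem~\ref{thm:negative}.

Assume (e). If $m\leq1$ then $\Gamma$ is finite. If $m=2$, then $\Gamma$ is
virtually cyclic or has no non-trivial unipotent, by
Lemma~\ref{lem:opposite}(ii). In the remaining case it is virtually nilpotent,
by Lemma~\ref{lem:opposite}(i). Each of these properties implies (a), by
Theorem~\ref{thm:positive}. This also proves the final assertions.
\end{proof}

Theorem~\ref{thm:negative} also lowers the dimension in the stabilizer problem
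of~\cite{BK,Car} to three.

\begin{cor}\label{cor:sl3}
Let $G$ have finite index in $\SL_2(\ZZ)\ltimes\ZZ^2$ or in $\SL_3(\ZZ)$. Then
$G$ contains a free subgroup $F$ of rank two with the following property. No
algorithm, given a finite basis of a free subgroup $H\leqslant G$,
distinguishes the case $H\cap F=1$ from the case where $H\cap F$ is not
finitely generated. In $\SL_3(\ZZ)$, the same holds with $H\cap F$ replaced by
the stabilizer in $H$ of the vector $(0,0,1)$.
\end{cor}

\begin{proof}
Embed $\SL_2(\ZZ)\ltimes\ZZ^2$ in $\SL_3(\ZZ)$ through its affine action on the
plane $\ZZ^2\times\{1\}$. For some $p\geq2$, the group $G$ contains the
translations by $p\ZZ^2$ and the opposite pair $\mat10p1$, $\mat1p01$. This
pair freely generates a group $F$. Apply Theorem~\ref{thm:negative} to
$F\ltimes p\ZZ^2$, in which $F$ is the stabilizer of $(0,0,1)$.
\end{proof}

Dimension three is optimal. The group $\SL_2(\ZZ)$ is virtually free, so
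intersections of its finitely generated subgroups are finitely generated and
computable. Moreover, the stabilizer of a non-zero vector in it is a computable
cyclic group.

\section{Examples}\label{sec:ex}

\subsection{A parameterized example}

Let $\vv A=\mat2111$ and $\vv B=\mat1112$. For $k\geq0$, let
$\GG_k=\FF_2\ltimes\ZZ^2$, where the two generators act as $\vv A^k$ and
$\vv B^k$. We claim that $\SIP(\GG_k)$ is solvable if and only if $k\neq1$.

The group $\GG_0=\FF_2\times\ZZ^2$ is covered by~\cite{DV}. For the other
values, recall that $\vv A,\vv B$ freely generate the commutator subgroup of
$\SL_2(\ZZ)$, which uniformizes a once-punctured torus. Its parabolic elements
are the conjugates of the non-trivial powers of $[\vv A,\vv B]$, a matrix of
trace $-2$. Thus the monodromy group of $\GG_1$ is not virtually cyclic and
contains the unipotent $[\vv A,\vv B]^2$. So $\SIP(\GG_1)$ is unsolvable,
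although both generators act by hyperbolic matrices.

For $k\geq2$, all the exponents in a cyclically reduced conjugate of an element
of $\langle\vv A^k,\vv B^k\rangle$, read as a cyclic word, are multiples of
$k$. This subgroup therefore has no parabolic elements, and $\SIP(\GG_k)$ is
solvable. In particular, solvability is not determined by the isomorphism type
of the monodromy group, nor by its Zariski closure.

\subsection{Higher rank}

Finite index subgroups of $\SL_m(\ZZ)$ with $m\geq2$, and of
$\mathrm{Sp}_{2g}(\ZZ)$ with $g\geq1$, contain opposite pairs of
transvections. So Theorem~\ref{thm:negative} applies to all these monodromy
groups.

Next, let $\mathcal O$ be the ring of integers of a number field, and let
$\Fn$ act on $\mathcal O^2$ through a group
$\Gamma\leqslant\SL_2(\mathcal O)$ containing a non-trivial unipotent $\vv U$.
If $\Gamma$ preserves the fixed line of $\vv U$ over the number field, then it
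is solvable. Otherwise $\vv U$ and one of its conjugates form an opposite pair.
Hence $\SIP(\Fn\ltimes\mathcal O^2)$ is solvable if and only if the group
$\Gamma$ is solvable.

\begin{rem}
For $m\geq3$, our theorems do not settle the monodromy groups which are not
virtually solvable and contain no opposite pair. The first such example is
$\SL_2(\ZZ)$ acting on integral binary quadratic forms.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{BCRS} G.~Baumslag, F.\,B.~Cannonito, D.\,J.\,S.~Robinson and D.~Segal,
\emph{The algorithmic theory of polycyclic-by-finite groups}, J.~Algebra 142
(1991), 118--149.

\bibitem{Bea} A.\,F.~Beardon, \emph{The Geometry of Discrete Groups}, Springer,
1983.

\bibitem{BK} E.~Breuillard and G.~Kocharyan, \emph{Undecidability of the
stabilizer and zero-in-the-corner problems for matrix groups},
arXiv:2403.14875.

\bibitem{BH} M.\,R.~Bridson and A.~Haefliger, \emph{Metric Spaces of
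Non-Positive Curvature}, Springer, 1999.

\bibitem{Car} A.~Carvalho, \emph{The Post Correspondence Problem for free
groups is undecidable}, arXiv:2607.13951.

\bibitem{Con} J.\,H.~Conway, \emph{Unpredictable iterations}, Proceedings of
the 1972 Number Theory Conference, University of Colorado, Boulder, 49--52.

\bibitem{Del} J.~Delgado, \emph{Extensions of free groups: algebraic,
geometric, and algorithmic aspects}, PhD thesis, Universitat Polit\`ecnica de
Catalunya, 2017.

\bibitem{DL1} J.~Delgado, M.~Linton, J.~Lopez de Gamiz Zearra, M.~Roy and
P.~Weil, \emph{Pullbacks and intersections in categories of graphs of groups},
arXiv:2508.04362.

\bibitem{DL2} J.~Delgado, M.~Linton, J.~Lopez de Gamiz Zearra, M.~Roy and
P.~Weil, \emph{The finitely generated intersection property in fundamental
groups of graphs of groups}, arXiv:2512.12635.

\bibitem{DRV} J.~Delgado, M.~Roy and E.~Ventura, \emph{Intersection
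configurations in free and free times free-abelian groups}, arXiv:2107.12426.

\bibitem{DV13} J.~Delgado and E.~Ventura, \emph{Algorithmic problems for
free-abelian times free groups}, J.~Algebra 391 (2013), 256--283.

\bibitem{DV} J.~Delgado and E.~Ventura, \emph{Stallings automata for
free-times-abelian groups: intersections and index}, arXiv:1910.05855.

\bibitem{DVZ} J.~Delgado, E.~Ventura and A.~Zakharov, \emph{Intersection
problem for Droms RAAGs}, arXiv:1709.01155.

\bibitem{Kaz} I.~Kazachkov, \emph{The membership problem for right-angled Artin
groups and mapping class groups}, arXiv:2611.37215.

\bibitem{LS} R.\,C.~Lyndon and P.\,E.~Schupp, \emph{Combinatorial Group
Theory}, Springer, 1977.

\bibitem{Min} M.\,L.~Minsky, \emph{Computation: Finite and Infinite Machines},
Prentice-Hall, 1967.

\bibitem{Mor} K.~Morita, \emph{Universality of a reversible two-counter
machine}, Theoret. Comput. Sci. 168 (1996), 303--320.

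\bibitem{Seg} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press,
1983.

\bibitem{Sta} J.\,R.~Stallings, \emph{Topology of finite graphs}, Invent. Math.
71 (1983), 551--565.

\bibitem{YZ} J.~Yang and X.~Zhang, \emph{Undecidability of free generation by
two integral matrices}, arXiv:2612.10525.

\bibitem{YeZ} S.~Ye and Q.~Zhang, \emph{$\SL(3,\ZZ)$ is not Howson},
arXiv:2605.25080.

\end{thebibliography}

\end{document}
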